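\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Long-time asymptotics for the integrable nonlocal nonlinear Schr\"odinger equation with large initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain a complete long-time expansion for the nonlocal nonlinear Schr\"odinger (NNLS) equation
\[
iq_t(x,t)+q_{xx}(x,t)+2\sigma q^2(x,t)\bar q(-x,t)=0
\]
with arbitrary Schwartz initial data. The spectral functions may have any winding and any set of zeros. The expansion holds along each ray $x/t=const$ that satisfies an explicit condition involving only this ray, and it gives the exact order of the remainder. In particular, the restriction $|\Im\nu|<\frac12$ of Rybalko and Shepelsky is removed. Two new effects are established: there are global Schwartz solutions whose amplitude grows like any prescribed power of $t$, and an unpaired eigenvalue in the presence of radiation forces blow-up in finite time.
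\end{abstract}

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{subequations}\label{cp}
\begin{align}\label{nnls}
&iq_t(x,t)+q_{xx}(x,t)+2\sigma q^2(x,t)\bar q(-x,t)=0,\quad \sigma=\pm1,\quad x\in\R,\ t>0,\\
&q(x,0)=q_0(x).
\end{align}
\end{subequations}
We always suppose that $q_0$ has bounded variation and agrees with a Schwartz function outside a bounded interval. This covers Schwartz data and box-shaped data.

Equation \eqref{nnls} is due to Ablowitz and Musslimani \cite{AMP}, who also developed its inverse scattering transform \cite{AMN}. The long-time behavior was first found by Rybalko and Shepelsky \cite{RS}, by the nonlinear steepest descent method \cite{DZ,DIZ} for Riemann--Hilbert (RH) problems. Let $a_1,a_2$ be the diagonal entries of the scattering matrix, $\nu=\frac1{2\pi}\ln(a_1a_2)$ and $\xi=\frac{x}{4t}$. They assume that the solution exists, that
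\begin{enumerate}[(i)]
\item $a_1$ and $a_2$ have no zeros in their closed half-planes, and
\item $|\Im\nu|<\frac12$ on the whole real line,
\end{enumerate}
and they prove that the main term of $q$ is
\begin{equation}\label{qas}
q_{as}(x,t)=t^{-\frac12-i\nu(-\xi)}e^{4it\xi^2}p(-\xi),
\end{equation}
with an explicit $p$. Their remainder is $O(t^{-1+2\Im\nu})$, $O(t^{-1}\ln t)$ or $O(t^{-1})$ according as $\Im\nu(-\xi)$ is positive, zero or negative.

Chen and Fan \cite{CF} treated solitonless data in $H^{1,1}$. Li, Yang and Fan \cite{LYF} allowed $a_1$ and $a_2$ to have equally many simple nonreal zeros, while keeping the assumption $|\Im\nu|<\frac12$. Global existence is known for small localized data \cite{ZF,RS22,T}. Recently Masaki, Segata and Uriya \cite{MSU} obtained, by energy methods, asymptotics with remainder $O(t^{-3/2+C\epsilon^2}\ln^3t)$ for data of small size $\epsilon$ in an exponentially weighted space. They work with the coupled system containing \eqref{nnls} and construct small solutions with growing $L^2$ norm. Blow-up is known from explicit solitons \cite{G}, and solutions close to multisolitons were continued beyond blow-up in \cite{RS22}. Larger winding has been handled for step-like data, under a prescribed arrangement of zeros and winding \cite{RS21}. For decaying data we know of no asymptotic result without a bound of type (ii), or with real zeros of $a_j$.

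Here we dispense with both (i) and (ii). The correct exponent is obtained by continuing $\ln a_1$ and $\ln a_2$ from infinity along the \emph{vertical} line $\Re k=-\xi$. Suppose that this line carries no zeros and, in the special case when $\nu(-\xi)\in i\Z\setminus\{0\}$, that a certain reflection coefficient does not vanish at $-\xi$. Theorem \ref{th1} states that the RH problem is then solvable for large $t$ and that
\[
q=q_{as}+O\big(t^{-\frac32+\Im\nu(-\xi)}\ln^2t\big).
\]
This order is exact in general, and the expansion continues to all orders. Theorem \ref{th2} describes a ray whose line carries one simple eigenvalue: there $q$ has a kink with recurring singularities.

Several ideas in the proof are borrowed. Avoiding spectral singularities by cutting off the potential goes back to Zhou \cite{Z}, and the use of an entire fundamental solution to Bilman and Miller \cite{BM}. For the local NLS equation, Kamvissis \cite{K} showed that a spectral singularity is felt near its own ray, and Deift and Zhou \cite{DZ94} obtained complete expansions in the defocusing case. The parabolic cylinder model is due to Its \cite{I}; we let its parameters depend on $k$, as in \cite{KKMST}. Our additions are the vertical cut for the scalar function $\delta$, and a parametrix in three zones which, after conjugating the whole problem by a constant matrix, leads to a small-norm problem for any complex $\nu$.

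Section 2 sets up the RH problem. Section 3 contains the asymptotic analysis and the two theorems. In Section 4 we apply them to data supported on a half-line, obtaining growing global solutions and a simple blow-up criterion. The model problem is solved in Appendix A.

\section{Inverse scattering transform and the Riemann--Hilbert problem}

We use the notation of \cite{RS}. The Lax pair of \eqref{nnls} is
\begin{equation}\label{lax}
\Phi_x+ik\sigma_3\Phi=U\Phi,\qquad \Phi_t+2ik^2\sigma_3\Phi=V\Phi,
\end{equation}
where
\[
U=\begin{pmatrix}0&q(x,t)\\-\sigma\bar q(-x,t)&0\end{pmatrix},\qquad V=2kU+i\sigma_3(U_x-U^2).
\]
Put $t\theta=kx+2k^2t$. The Jost solutions are $\Phi_j=\Psi_je^{-it\theta\sigma_3}$, with $\Psi_j\to I$ as $x\to(-1)^j\infty$. Their values at $x=t=0$ depend only on $q_0$. We write them in columns as
\[
F(k)=(f_1,f_2)=\Psi_1(0,0,k),\qquad G(k)=(g_1,g_2)=\Psi_2(0,0,k).
\]
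Then $\det F=\det G=1$ and
\begin{equation}\label{scat}
F=G\begin{pmatrix}a_1(k)&-\sigma\overline{b(-k)}\\ b(k)&a_2(k)\end{pmatrix},\qquad k\in\R.
\end{equation}
Where $a_1a_2\ne0$, the reflection coefficients $r_1(k)=b(k)/a_1(k)$ and $r_2(k)=\overline{b(-k)}/a_2(k)$ satisfy $1+\sigma r_1r_2=1/(a_1a_2)$.

We need the following classical facts. They come from the Volterra equations and the triangular representations of the Jost solutions; see \cite{AS,AMN,RS} and \cite[Part I, Ch.~I]{FT}.
\begin{enumerate}
\item The functions $f_1,g_2$ and $a_1=\det(f_1,g_2)$ are analytic in $\C^+$, and $g_1,f_2$ and $a_2=\det(g_1,f_2)$ are analytic in $\C^-$. They and all their derivatives are bounded and continuous in the closed half-planes, where $a_j=1+O(1/k)$.
\item If $X$ is large, then $\partial_k^n(\Psi_j((-1)^jX,0,k)-I)=O(|k|^{-n-1})$ on $\R$ for all $n\ge0$.
\item With $\Lambda=\left(\begin{smallmatrix}0&\sigma\\1&0\end{smallmatrix}\right)$ we have $\Lambda\overline{F(-\bar k)}\Lambda^{-1}=G(k)$ and $\overline{a_j(-\bar k)}=a_j(k)$.
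\end{enumerate}

Define a matrix of determinant one, analytic for large nonreal $k$, by
\[
P=(f_1/a_1,\ g_2)\ \text{ in }\C^+,\qquad P=(g_1,\ f_2/a_2)\ \text{ in }\C^-.
\]
The following form of the inverse problem does not refer to the zeros of $a_j$ (cf.\ \cite{BM}).

\medskip\noindent\textbf{RH problem.} \emph{Given $(x,t)$, find an entire $2\times2$ matrix function $E(k)$ such that, for all sufficiently large nonreal $k$,}
\begin{equation}\label{rhp}
M(x,t,k):=E(k)P(k)e^{it\theta\sigma_3}=I+O(|\Im k|^{-1/2}).
\end{equation}
We then set, when the limits exist,
\begin{equation}\label{rec}
q(x,t)=2i\lim_{k\to i\infty}kM_{12},\qquad q^\sharp(x,t)=-2i\lim_{k\to i\infty}kM_{21}.
\end{equation}

\begin{lemma}\label{l-basic}
\begin{enumerate}[(a)]
\item The RH problem has at most one solution, and $\det E=1$.
\item If it is solvable at $(x,t)$, then it is solvable at $(-x,t)$, and $q^\sharp(x,t)=-\sigma\bar q(-x,t)$.
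\item If \eqref{cp} has a solution in $C^1([0,T];\mathcal S(\R))$, then the RH problem is solvable for all $x\in\R$ and $0\le t\le T$, and \eqref{rec} gives this solution.
\end{enumerate}
\end{lemma}

\begin{proof}
An entire function $f$ which is $O(|\Im k|^{-1/2}+|\Im k|^{-1})$ outside a bounded set vanishes identically. Indeed, $|f|^{1/2}$ is subharmonic, and its means over large discs with a fixed center tend to zero. Applying this to $\det E-1$, and to the entries of $E_1E_2^{-1}-I$ for two solutions, gives (a).

By Property 3, $P(k)$ equals $\Lambda\overline{P(-\bar k)}\Lambda^{-1}$ multiplied on the right by $a_1^{-\sigma_3}$ in $\C^+$ and by $a_2^{\sigma_3}$ in $\C^-$. Hence $\Lambda\overline{E(-\bar k)}\Lambda^{-1}$ solves the problem at $(-x,t)$, and (b) follows.

For (c), let $E$ be the solution of \eqref{lax} equal to $I$ at $x=t=0$. It is entire in $k$, and $EF=\Phi_1$, $EG=\Phi_2$. Thus $M=(\Psi_1^{(1)}/a_1,\Psi_2^{(2)})$ in $\C^+$ and $M=(\Psi_2^{(1)},\Psi_1^{(2)}/a_2)$ in $\C^-$, where superscripts denote columns. Now \eqref{rhp} and \eqref{rec} follow from the large-$k$ expansion of the Jost solutions.
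\end{proof}

\begin{rem}\label{r-same}
From now on $q$ denotes the function \eqref{rec}. Under (i), let $M$ solve the problem of \cite{RS} on $\R$ in the usual $L^2$ sense. Its jump is $e^{-it\theta\sigma_3}P_-^{-1}P_+e^{it\theta\sigma_3}$, so $Me^{-it\theta\sigma_3}P^{-1}$ is entire and solves our problem. Thus $q$ is the function studied in \cite{RS}. The same holds when residue conditions at simple zeros are added, so after a blow-up $q$ is the continuation proposed in \cite{RS22}.
\end{rem}

\section{The long-time behavior}

\subsection{Regular points and factorizations}

Let $\mathcal A$ be the set of real $k$ such that $a_1$ has a zero on $k+i[0,\infty)$ or $a_2$ has a zero on $k-i[0,\infty)$. It is the projection of a compact set, hence compact. It has measure zero, because a nontrivial bounded analytic function has countably many interior zeros and a null set of boundary zeros.

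For real $k\notin\mathcal A$, let $\ell_1=\ln a_1$ and $\ell_2=\ln a_2$ be the branches on these two half-lines that vanish at infinity. Define
\begin{align}
\nu(k)&=\frac{\ell_1(k)+\ell_2(k)}{2\pi},\label{nu}\\
\chi(k)&=-\frac1{2\pi i}\left(\int_k^{k+i\infty}\ln(k-\zeta)\,d\ell_1(\zeta)+\int_k^{k-i\infty}\ln(k-\zeta)\,d\ell_2(\zeta)\right).\label{chi}
\end{align}
All other logarithms and powers are principal unless stated otherwise. The function $\nu$ is smooth off $\mathcal A$, tends to zero at $\pm\infty$, and satisfies $e^{-2\pi\nu}=1+\sigma r_1r_2$ and $\nu(-k)=\overline{\nu(k)}$. Let $\N=\{1,2,\dots\}$.

\begin{defn}
A point $k\in\R\setminus\mathcal A$ is \emph{regular} unless
\begin{equation}\label{deg}
\nu(k)\in i\N\ \text{ and }\ r_1(k)=0,\qquad\text{or}\qquad \nu(k)\in-i\N\ \text{ and }\ r_2(k)=0.
\end{equation}
The set of regular points is denoted by $\cR$.
\end{defn}

The set $\cR$ is open and symmetric, and it contains all $k$ with $|k|$ large. To explain \eqref{deg}, introduce two entire functions of $(\beta,\gamma)\in\C^2$:
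\begin{equation}\label{stokes}
s_1=\frac{\sqrt{2\pi}\,\gamma\, e^{-\frac{\pi\nu}2+\frac{3\pi i}4}}{\Gamma(1-i\nu)},\qquad
s_2=\frac{\sqrt{2\pi}\,\beta\, e^{-\frac{\pi\nu}2+\frac{\pi i}4}}{\Gamma(1+i\nu)},\qquad \nu=\beta\gamma.
\end{equation}
They are the Stokes multipliers of the model problem. Since $\Gamma(1+i\nu)\Gamma(1-i\nu)=\pi\nu/\sinh\pi\nu$, we have $1+s_1s_2=e^{-2\pi\nu}$.

\begin{lemma}\label{l-beta}
There are smooth functions $\beta(k),\gamma(k)$ on $\cR$ such that $\beta\gamma=\nu(k)$, $s_1=r_1(k)$ and $s_2=\sigma r_2(k)$.
\end{lemma}

\begin{proof}
Where $\nu\notin i\Z\setminus\{0\}$, set
\[
\gamma=\frac{r_1\Gamma(1-i\nu)}{\sqrt{2\pi}}e^{\frac{\pi\nu}2-\frac{3\pi i}4},\qquad
\beta=\frac{\sigma r_2\Gamma(1+i\nu)}{\sqrt{2\pi}}e^{\frac{\pi\nu}2-\frac{\pi i}4}.
\]
Then $\beta\gamma=\nu$ because $\sigma r_1r_2=e^{-2\pi\nu}-1$. Near a regular point with $\nu\in i\N$, the first formula still gives a smooth nonzero $\gamma$, and we extend $\beta$ as $\nu/\gamma$. There $s_1=r_1\ne0$ and $s_1s_2=\sigma r_1r_2$, so $s_2=\sigma r_2$. For $\nu\in-i\N$, exchange the roles of $\beta$ and $\gamma$.
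\end{proof}

Define matrices $T_j(\beta,\gamma)$ by $T_{\pm1}=I$ and
\begin{equation}\label{T}
\begin{aligned}
T_2&=\begin{pmatrix}1&0\\s_1&1\end{pmatrix},&
T_3&=T_2\begin{pmatrix}1&-s_2e^{2\pi\nu}\\0&1\end{pmatrix},\\
T_{-2}&=\begin{pmatrix}1&-s_2\\0&1\end{pmatrix},&
T_{-3}&=T_{-2}\begin{pmatrix}1&0\\s_1e^{2\pi\nu}&1\end{pmatrix}.
\end{aligned}
\end{equation}
With $\beta,\gamma$ from Lemma \ref{l-beta}, relation \eqref{scat} gives on $\cR$
\begin{equation}\label{fact}
GT_2=(f_1/a_1,g_2),\quad GT_3=Fa_1^{-\sigma_3},\quad GT_{-2}=(g_1,f_2/a_2),\quad GT_{-3}=Fa_2^{\sigma_3}.
\end{equation}

Fix a set $K\subset\cR$ that is closed in $\R$. It may be unbounded, and we may assume that $K=-K$. Let
\[
k_0=-\xi\in K,\qquad w=k-k_0.
\]
The zeros of $a_j$ form a compact set whose projection lies at a positive distance from $K$. Hence there is an angle $\varphi\in(\frac\pi4,\frac\pi2)$, independent of $k_0$, with the following property. Let
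\[
\Omega_1:\ 0<\arg w<\varphi,\qquad \Omega_2:\ \varphi<\arg w<\pi-\varphi,\qquad \Omega_3:\ \pi-\varphi<\arg w<\pi,
\]
and let $\Omega_{-j}$ be the reflection of $\Omega_j$ in $\R$. Then $|a_1|\ge c>0$ in $\Omega_2$ and $|a_2|\ge c$ in $\Omega_{-2}$. In these two sectors $\ell_1$ and $\ell_2$ are analytic, have bounded derivatives, and are $O((1+|w|)^{-1})$. The derivatives of $\beta,\gamma,\nu$ are bounded on $K$. Consequently, all estimates as $t\to\infty$ below are uniform in $k_0\in K$.

We place the cut of the usual scalar function on the vertical line:
\begin{equation}\label{delta}
\ln\delta(k)=\frac1{2\pi i}\left(\int_{k_0}^{k_0+i\infty}\frac{\ell_1(\zeta)\,d\zeta}{\zeta-k}+\int_{k_0}^{k_0-i\infty}\frac{\ell_2(\zeta)\,d\zeta}{\zeta-k}\right),\qquad \Re w\ne0.
\end{equation}
When this line is crossed from right to left, $\delta$ is multiplied by $a_1$ in $\C^+$ and by $1/a_2$ in $\C^-$. For a function $f$ that is smooth near $k_0$ on $\R$, let $f^{[n]}(w)$ be its Taylor polynomial of degree $n-1$.

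\begin{lemma}\label{l-delta}
We have $|\ln\delta|\le c(1+\ln^+\frac1{|w|})$, and $\ln\delta=O(|w|^{-1/2})$ for large $w$. There are bounded functions $\chi_j(k_0)$, with $\chi_0=\chi$, such that for each $n\ge1$ and $|w|\le\frac12$
\[
\ln\delta=i\nu^{[n]}\ln w+\sum_{j<n}\chi_jw^j+O(|w|^n\ln|w|)+
\begin{cases}0,&\Re w>0,\\ \ell_1^{[n]},&\Re w<0<\Im w,\\ -\ell_2^{[n]},&\Re w<0,\ \Im w<0.\end{cases}
\]
\end{lemma}

\begin{proof}
Write $\zeta=k_0+s$. By Cauchy's theorem, the paths can be pushed away from $k$ inside $\Omega_{\pm2}$ so that $|s-w|\ge c(|s|+|w|)$. This gives the first two bounds.

The part of the first integral beyond $s=i$ is analytic in $|w|<1$. On the remaining part write $\ell_1=\ell_1^{[n]}(s)+O(s^n)$. The polynomial contributes $-\ell_1^{[n]}(w)\ln(iw)$ plus an analytic function. By the identity
\[
\frac1{s-w}=\sum_{j<n}\frac{w^j}{s^{j+1}}+\frac{w^n}{s^n(s-w)},
\]
the remainder contributes a polynomial plus $O(|w|^n\ln|w|)$. In the same way the singular part of the second integral is $-\ell_2^{[n]}(w)\ln(-iw)$.

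For $\Re w>0$ we have $\ln(\pm iw)=\ln w\pm\frac{\pi i}2$. In the second quadrant $2\pi i$ must be subtracted from the formula for $\ln(iw)$, and in the third it must be added to that for $\ln(-iw)$. This proves the expansion. Integrating by parts in \eqref{delta} and letting $w\downarrow0$ gives $\chi_0=\chi$.
\end{proof}

\subsection{RH problem transformations}

The reflection coefficients may be unbounded away from $k_0$. We therefore approximate the Jost columns, rather than $r_j$, by analytic functions.

\begin{lemma}\label{l-approx}
For all large $L$ there are vector functions $\tilde g_1,\tilde f_2$ analytic in $\C^+$ and $\tilde g_2,\tilde f_1$ analytic in $\C^-$, smooth up to $\R$, with the following properties. They and each of their derivatives are $O(e^{L|\Im k|})$, uniformly in $L$. On $\R$,
\begin{equation}\label{tilde}
\tilde g_1=g_1-e_1g_2,\quad \tilde g_2=g_2-e_2g_1,\quad \tilde f_1=f_1-e_3f_2,\quad \tilde f_2=f_2-e_4f_1,
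\end{equation}
where the $e_j$ are scalar Schwartz functions with all seminorms $O(L^{-\infty})$.
\end{lemma}

\begin{proof}
Let $\psi_{ij}(k)$ be the entries of $\Psi_2(X,0,k)$. Take $X$ so large that Property 2 holds and $|\psi_{22}-1|\le\frac12$ in $\overline{\C^+}$. Consider the solution of the $x$-equation at $t=0$ that equals $(e^{-ikX}/\psi_{22},0)^T$ at $x=X$, and let $h(k)$ be its value at $x=0$. Then $h$ is analytic in $\C^+$, and $h$ and its derivatives are $O(e^{2X\Im k})$. Comparing values at $x=X$, we find
\[
g_1=h+sg_2,\qquad s=e^{-2ikX}\psi_{21}/\psi_{22},\qquad k\in\R.
\]
Write $s(k)=\int\check s(y)e^{iky}dy$. By Property 2, $\check s$ agrees with a Schwartz function outside a neighborhood of $y=-2X$. Choose a smooth $\vartheta$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[-\frac12,\infty)$, and set
\[
e_1(k)=\int\vartheta(y/L)\check s(y)e^{iky}dy,\qquad \tilde g_1=h+(s-e_1)g_2.
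\]
The seminorms of $e_1$ are $O(L^{-\infty})$. Each derivative of $s-e_1$ is bounded on $\R$ uniformly in $L$ and has spectrum in $[-L,\infty)$. It therefore extends to $\C^+$ with the bound $O(e^{L\Im k})$. The other three functions are obtained by exchanging the columns, or by using $\Psi_1(-X,0,k)$.
\end{proof}

Introduce the scales
\[
\varepsilon=(8t)^{-1/2},\qquad \rho=\varepsilon^{1/2},\qquad L=1/\rho,\qquad z=w/\varepsilon,
\]
so that $t\theta=\frac{z^2}4-2t\xi^2$. Define $C=C^0\delta^{-\sigma_3}$, where $C^0$ is given by the table
\[
\begin{array}{c|cccc}
&\Omega_{\pm3}&\Omega_{\pm2},\ \Re w<0&\Omega_{\pm2},\ \Re w>0&\Omega_{\pm1}\\ \hline
\C^+&(f_1,\tilde f_2)&(f_1,g_2/a_1)&(f_1/a_1,g_2)&(\tilde g_1,g_2)\\
\C^-&(\tilde f_1,f_2)&(g_1/a_2,f_2)&(g_1,f_2/a_2)&(g_1,\tilde g_2)
\end{array}
\]
By \eqref{tilde} and analytic continuation, $\det C=1$. The jumps of $C^0$ and $\delta$ on the vertical line cancel. Division by $a_j$ occurs only in $\Omega_{\pm2}$, so $C$ is analytic in each of the six sectors.

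Call an off-diagonal position \emph{decaying} at $k$ if conjugation $A\mapsto e^{-it\theta\sigma_3}Ae^{it\theta\sigma_3}$ multiplies it by a factor of modulus $e^{-8t|\Re w\,\Im w|}$. This is the position $(21)$ in the first and third quadrants of $w$, and $(12)$ in the other two. We record three properties of $C$.
\begin{enumerate}[(C1)]
\item On the four nonreal rays bounding the sectors, $(C^0_-)^{-1}C^0_+-I$ has at most one nonzero entry. It is in the decaying position and is $O(e^{L|w|})$. Indeed, adjacent matrices in the table share a column and have determinant one.
\item On $\R$, by \eqref{tilde}, $(C^0_-)^{-1}C^0_+-I=O(t^{-l}(1+|k|)^{-l})$ for every $l$.
\item For fixed $(x,t)$ and large nonreal $k$, the matrix $e^{-it\theta\sigma_3}C^{-1}Pe^{it\theta\sigma_3}$ is bounded and equals $I+O(|\Im k|^{-1/2})$. In $\Omega_{\pm2}$ it is diagonal.
\end{enumerate}
To verify (C3), note that $(C^0)^{-1}P$ is triangular with diagonal entries $1+O(1/k)$. An off-diagonal entry occurs only in $\Omega_{\pm1}$ and $\Omega_{\pm3}$. It is $O(e^{L|\Im k|})$ and is in the decaying position. Since $|\Re w|\ge|w|\cos\varphi$ there, it becomes $O(e^{-|\Im k|})$ after conjugation. The factor $\delta$ is controlled by Lemma \ref{l-delta}.

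\subsection{Reduction to a model RH problem}

In Appendix A we construct a matrix $Y(z;\beta,\gamma)$ of determinant one, entire in all three variables, with the following properties. The function
\begin{equation}\label{model}
m(z;\beta,\gamma)=Y\,T_j\,z^{-i\nu\sigma_3}e^{\frac{iz^2}4\sigma_3}\ \text{ in the $j$th sector},\qquad \nu=\beta\gamma,
\end{equation}
has no jump on $\R\setminus\{0\}$. As $z\to\infty$,
\begin{equation}\label{mexp}
m\sim I+\sum_{j\ge1}m_j(\beta,\gamma)z^{-j},
\end{equation}
uniformly in $\arg z$ and for bounded $\beta,\gamma$. The $m_j$ are polynomials, off-diagonal for odd $j$ and diagonal for even $j$. In particular,
\begin{equation}\label{m123}
m_1=\begin{pmatrix}0&i\beta\\-i\gamma&0\end{pmatrix},\qquad (m_2)_{22}=\frac{\nu(1+i\nu)}2,\qquad (m_3)_{12}=\frac{\beta(1+i\nu)(2+i\nu)}2.
\end{equation}

Fix $n\ge7$ and put
\[
\hat\beta=\beta^{[n]},\quad\hat\gamma=\gamma^{[n]},\quad\hat\nu=\hat\beta\hat\gamma,\quad\hat G=G^{[n]},\quad\hat\chi=\sum_{j<n}\chi_jw^j,\quad\hat\delta=w^{i\hat\nu}e^{\hat\chi}.
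\]
Write $\hat T_j$ and $\hat Y$ for $T_j$ and $Y$ evaluated at $(\hat\beta(w),\hat\gamma(w))$. We claim that
\begin{equation}\label{match}
C\hat\delta^{\sigma_3}=\hat G\hat T_j+O(\rho^{n-1}),\qquad k\in\Omega_j,\quad \varepsilon\le|w|\le\rho.
\end{equation}
Since $L\rho=1$, each column in the table equals its Taylor polynomial up to $O(\rho^n)$. By \eqref{tilde}, removing a tilde changes the coefficients by $O(t^{-\infty})$. By Lemma \ref{l-delta}, $\delta/\hat\delta$ equals $1$, $a_1^{[n]}$ or $(1/a_2)^{[n]}$, in the three cases listed there, up to $O(\rho^n\ln t)$. Hence, by \eqref{fact}, the left side of \eqref{match} is $(GT_j)^{[n]}+O(\rho^{n-1})$. So is the right side.

The power of $t$ that will appear in the answer is carried by
\[
d=\varepsilon^{i\nu(k_0)}e^{\chi(k_0)+2it\xi^2},\qquad \Delta=d^{\sigma_3}.
\]
For $|w|\le\rho$ set
\[
\omega(w)=\varepsilon^{i(\hat\nu(w)-\nu(k_0))}e^{\hat\chi(w)-\chi(k_0)}=1+O(\rho\ln t),\qquad
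\tilde m=\omega^{\sigma_3}m(z;\hat\beta,\hat\gamma)\,\omega^{-\sigma_3}.
\]
The matrices $\tilde m^{\pm1}$ are bounded for $\varepsilon\le|w|\le\rho$. With
$Z=\hat\delta^{-1}e^{it\theta}d=z^{-i\hat\nu}e^{iz^2/4}\omega^{-1}$
we have
\begin{equation}\label{Zform}
\tilde m=\omega^{\sigma_3}\hat Y\hat T_jZ^{\sigma_3},\qquad Ce^{it\theta\sigma_3}\Delta=(C\hat\delta^{\sigma_3})Z^{\sigma_3}.
\end{equation}

We now replace the unknown $E$ by
\begin{equation}\label{R}
R=\Delta^{-1}EB,\qquad
B=\begin{cases}
Ce^{it\theta\sigma_3}\Delta,&|w|>\rho,\\
Ce^{it\theta\sigma_3}\Delta\,\tilde m^{-1},&\varepsilon<|w|<\rho,\\
\hat G\,\hat Y^{-1}\omega^{-\sigma_3},&|w|<\varepsilon.
\end{cases}
\end{equation}
The function $\delta$ is not used in $|w|<\varepsilon$, so the strength of its singularity plays no role. The jump of $R$ is $I+W:=B_-^{-1}B_+$. Its contour $\Sigma$ consists of the two circles, oriented clockwise, and the parts of the six rays with $|w|>\varepsilon$. Let
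\[
W_0=\sum_{j=1}^{n-1}\frac{\varepsilon^j}{w^j}A_j(w),\qquad A_j=\omega^{\sigma_3}m_j(\hat\beta,\hat\gamma)\,\omega^{-\sigma_3},
\]
on $|w|=\rho$, and let $W_0=0$ on the rest of $\Sigma$. Note that $W_0=O(\rho)$.

\begin{lemma}\label{l-jump}
$W-W_0=O(\rho^{n-1})$ in $L^1(\Sigma)\cap L^\infty(\Sigma)$.
\end{lemma}

\begin{proof}
On $|w|=\rho$ the jump is $\tilde m$ and $|z|=1/\rho$, so \eqref{mexp} applies.

On $|w|=\varepsilon$ the jump is, by \eqref{Zform},
\[
\omega^{\sigma_3}\hat Y\big[\hat G^{-1}(C\hat\delta^{\sigma_3})\hat T_j^{-1}\big]\hat Y^{-1}\omega^{-\sigma_3}.
\]
Since $|z|=1$, this is $I+O(\rho^{n-1})$ by \eqref{match}.

On the nonreal rays between the circles, the jumps of $C\hat\delta^{\sigma_3}$ and of $\hat T_j$ both differ from $I$ only in the decaying position, by (C1) and \eqref{T}. By \eqref{match}, these two entries differ by $O(\rho^{n-1})$. Conjugation by $Z^{\sigma_3}$ multiplies the difference by $O(|z|^{c}e^{-\frac12|z|^2\sin2\varphi})=O(1)$. As $\tilde m^{\pm1}$ are bounded, $W=O(\rho^{n-1})$.

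For $|w|\ge\varepsilon$ we have $\delta^{\pm1},d^{\pm1}=O(t^{c})$ for some $c$. Hence (C1) gives, on the nonreal rays outside the larger circle,
\[
W=O\Big(t^{4c}\exp\Big\{\frac{|w|}\rho-\frac{|w|^2\sin2\varphi}{2\rho^4}\Big\}\Big),
\]
which is $O(t^{-\infty})$ in both norms. On the real rays the same conclusion follows from (C2), because $\delta$ and $\tilde m$ have no jumps there.
\end{proof}

Let $\mathcal Cf(k)=\frac1{2\pi i}\int_\Sigma\frac{f(s)}{s-k}ds$. The contour lies in the union of three lines and two circles. By the M.~Riesz and Carleson embedding theorems, the norm of $\mathcal C_-$ on $L^2(\Sigma)$ is bounded by an absolute constant. So for large $t$ the equation
\begin{equation}\label{mu}
\mu=I+\mathcal C_-(\mu W),\qquad \mu-I\in L^2(\Sigma),
\end{equation}
is solved by its Neumann series, and $R=I+\mathcal C(\mu W)$ has the jump $I+W$. Put $R_1=-\frac1{2\pi i}\int_\Sigma\mu W\,dk$.

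\begin{lemma}\label{l-solve}
For large $t$ and $k_0\in K$, the matrix $E=\Delta RB^{-1}$ solves the RH problem \eqref{rhp}, and
\begin{equation}\label{qR}
q(x,t)=2i\,d^2\,(R_1)_{12}.
\end{equation}
Near such a point the solution exists and is smooth in $(x,t)$, and $q$ satisfies \eqref{nnls}.
\end{lemma}

\begin{proof}
The matrix $E$ has equal $L^2$ boundary values from the two sides of $\Sigma$, and $R-I=O(\operatorname{dist}(k,\Sigma)^{-1/2})$. Hence $E$ continues across $\Sigma$, including the junction points, and is entire. For large $k$,
\[
M=\Delta R\Delta^{-1}\cdot e^{-it\theta\sigma_3}C^{-1}Pe^{it\theta\sigma_3},
\]
so $M-I=O(\operatorname{dist}(k,\Sigma)^{-1/2})$ by (C3). Since $M$ is analytic for large nonreal $k$, averaging over the disc with center $k$ and radius $|\Im k|/2$ gives \eqref{rhp}. On the imaginary axis the last factor is eventually diagonal and tends to $I$. This yields \eqref{qR}.

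The rest is the usual dressing argument. Keep $\Sigma,B,\Delta$ fixed at their values for $(x,t)$. For nearby $(x',t')$, replace $W$ by $e^{-i\psi\sigma_3}We^{i\psi\sigma_3}$, where $\psi=k(x'-x)+2k^2(t'-t)$. Recall that $W$ decays rapidly on the real rays and like a Gaussian on the others. Thus the new $W$, multiplied by any power of $k$, is a smooth function of $(x',t')$ with values in $L^1\cap L^\infty$. Equation \eqref{mu} stays uniquely solvable, and its solution is smooth in $(x',t')$. As above, $\Delta Re^{-i\psi\sigma_3}B^{-1}$ solves the RH problem at $(x',t')$.

Put $U'=i[\sigma_3,R_1]$, and let $V'$ be built from $U'$ as in \eqref{lax}. The expressions
\[
R_{x'}+ik[\sigma_3,R]-U'R,\qquad R_{t'}+2ik^2[\sigma_3,R]-V'R
\]
have the same jump as $R$. The first is the Cauchy integral of an $L^2$ function, so it vanishes by unique solvability. Its expansion at infinity shows that the polynomial part of the second is zero, and then the second vanishes too. The compatibility condition, conjugated by $\Delta$, gives $iq_t+q_{xx}-2q^2q^\sharp=0$. This is \eqref{nnls}, by Lemma \ref{l-basic}(b).
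\end{proof}

It remains to expand $R_1$. By Lemma \ref{l-jump}, we may replace $W$ by $W_0$ and stop the Neumann series after $n$ steps, with an error $O(\rho^{n-1})$. Let $f$ be analytic in $|w|\le\rho$ except for a pole at $w=0$. Its Cauchy integral over the clockwise circle is its principal part outside, and minus its regular part $\operatorname{Reg}f$ inside. Therefore
\begin{equation}\label{rec-mu}
R_1=\sum_{l=0}^{n}\operatorname*{Res}_{w=0}(\mu_lW_0)+O(\rho^{n-1}),\qquad \mu_0=I,\quad\mu_{l+1}=-\operatorname{Reg}(\mu_lW_0).
\end{equation}

Collect the terms of this finite sum as $\sum_j\varepsilon^jQ_j$. Then $Q_j$ is a linear combination of products of Taylor coefficients of $A_{j_1},\dots,A_{j_l}$ with $j_1+\dots+j_l=j$. The orders of these coefficients add up to $j-1$, because the total power of $w$ is $-1$. A coefficient of order $s$ is a polynomial in $\ln\varepsilon$ of degree at most $s$. It follows that:
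\begin{itemize}
\item $Q_j$ is a polynomial in $\ln\varepsilon$ of degree at most $j-1$, with coefficients bounded on $K$;
\item $Q_j$ does not depend on $n$ once $n>j$;
\item $Q_j$ is diagonal for even $j$, and then does not contribute to \eqref{qR}.
\end{itemize}
Also $(Q_1)_{12}=i\beta(k_0)$, so the main term of $q$ is $-2\beta\varepsilon d^2$.

To find the coefficient of $\ln^2\varepsilon$ in $(Q_3)_{12}$, we may freeze $\hat\beta,\hat\gamma$ at $w=0$ and replace $\omega^2$ by $e^{aw}$, where $a=2i\nu'(k_0)\ln\varepsilon$. By \eqref{m123} and \eqref{rec-mu}, the strings $(j_1,\dots,j_l)=(3)$, $(1,2)$, $(2,1)$, $(1,1,1)$ contribute $\frac12\beta a^2$ times
\[
(1+i\nu)\Big(1+\frac{i\nu}2\Big),\qquad-\frac{i\nu}2(1+i\nu),\qquad0,\qquad-i\nu,
\]
respectively. These four numbers add up to $1$. Hence
\[
\varepsilon^2(Q_3)_{12}=i\beta\cdot\frac{i(\nu')^2\ln^2t}{16\,t}+O(t^{-1}\ln t).
\]
Taking $n=4N+3$, so that $\rho^{n-1}=\varepsilon^{2N+1}$, we have proved our main result.

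\begin{theorem}\label{th1}
Let $q_0$ have bounded variation and agree with a Schwartz function outside a bounded interval. Let $K$ be a closed subset of $\R$ consisting of regular points, and let $\xi=\frac x{4t}$.

Then there is $T$ such that, for $t\ge T$ and $-\xi\in K$, the RH problem is solvable and $q$ is a smooth solution of \eqref{nnls}. For every $N\ge1$, uniformly in $-\xi\in K$ as $t\to\infty$,
\begin{equation}\label{main}
q(x,t)=t^{-\frac12-i\nu(-\xi)}e^{4it\xi^2}\left(p(-\xi)+\sum_{j=1}^{N-1}\sum_{l=0}^{2j}p_{jl}(-\xi)\frac{\ln^lt}{t^j}+O\Big(\frac{\ln^{2N}t}{t^N}\Big)\right).
\end{equation}
Here $\nu$ and $\chi$ are given by \eqref{nu} and \eqref{chi}, and $p=-2^{-1/2}\beta e^{2\chi-3i\nu\ln2}$ with $\beta$ from Lemma \ref{l-beta}. Where $r_1\ne0$, this reads
\[
p=\frac{\sqrt\pi\exp\{-\frac\pi2\nu+\frac{\pi i}4+2\chi-3i\nu\ln2\}}{r_1\Gamma(-i\nu)}.
\]
The functions $p$ and $p_{jl}$ are bounded on $K$, the $p_{jl}$ are determined by \eqref{rec-mu}, and
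\begin{equation}\label{p12}
p_{12}=\frac i{16}(\nu')^2p.
\end{equation}
If \eqref{cp} has a global Schwartz solution, then \eqref{main} describes that solution.
\end{theorem}

\begin{rem}
Under (i), both half-lines in \eqref{nu} and \eqref{chi} can be turned onto $(-\infty,k]$, and $\nu,\chi,p$ become the functions of \cite{RS}. If (ii) holds as well, then $\cR=\R$. In that case Theorem \ref{th1} is uniform in all $x\in\R$, and its remainder $O(t^{-3/2+\Im\nu}\ln^2t)$ is smaller than that of \cite{RS} by a factor $t^{-1/2}$ or better, up to logarithms. By \eqref{p12}, this order is attained wherever $p\nu'\ne0$.
\end{rem}

\begin{rem}\label{r-size}
If $b\ne0$ almost everywhere, then almost every ray is covered. If $q_0$ decays exponentially and $b\not\equiv0$, then all but finitely many rays are covered. Indeed, $a_j$ and $b$ are then analytic near $\R$, and the points \eqref{deg} lie in a bounded set.
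\end{rem}

\begin{rem}
We require more of $q_0$ than the class $H^{1,1}$ used in \cite{CF,LYF}, or the integrability named in the statement of \cite[Theorem 1]{RS}. We say nothing about the points \eqref{deg}, where $\beta$ or $\gamma$ is undefined. Among the points of $\mathcal A$ we treat only those of the next subsection.
\end{rem}

\subsection{A ray carrying an eigenvalue}

When $k$ increases through the real part of a single simple zero of $a_1$, the function $\nu$ jumps by $-i$. The powers of $t$ in \eqref{main} on the two sides of the corresponding ray thus differ by one. We now describe the transition. Let $\kappa\in\R$ satisfy the following condition.
\begin{enumerate}
\item[(E)] The only zero of $a_1$ on $\kappa+i[0,\infty)$ is a simple zero $k_1=\kappa+i\tau$ with $\tau>0$; $a_2$ has no zeros on $\kappa-i[0,\infty)$; and $b(\kappa)b(-\kappa)\ne0$.
\end{enumerate}
Define $c_1\ne0$ by $\operatorname{Res}_{k_1}(f_1/a_1)=c_1g_2(k_1)$.

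Choose $\varphi$ close to $\frac\pi2$, and then a small closed interval $K$ centered at $\kappa$, so that for all $k_0\in K$ the following holds: $a_2$ has no zeros in $\overline{\Omega_{-2}}$, the only zero of $a_1$ in $\overline{\Omega_2}$ is $k_1$, and $|\arg(k_1-k_0)-\frac\pi2|<\frac14(\frac\pi2-\varphi)$.

In the definitions of $\ell_1,\nu,\chi,\delta$ and $C$, replace the upper vertical half-line by the ray $\arg w=\frac\pi2+\frac12(\frac\pi2-\varphi)$, which passes to the left of $k_1$. This continues $\nu,\chi,p$ smoothly from $k_0<\kappa$ to $K$. After shrinking $K$ we have $r_1r_2\ne0$ on $K$, so $\nu\notin i\Z$ and $\beta\ne0$. With $q_{as}=-2\beta\varepsilon d^2$ as in \eqref{qas}, put
\[
\Xi(x,t)=\frac{c_1e^{2ik_1x+4ik_1^2t}}{2i\,\delta^2(k_1)(k_1+\xi)^2}\,q_{as}(x,t).
\]

\begin{theorem}\label{th2}
Assume (E).
\begin{enumerate}[(a)]
\item Fix $c>0$. If $t$ is large, $-\xi\in K$ and $|1+\Xi|\ge c$, then the RH problem is solvable and
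\[
q=q_{as}\Big(\frac1{1+\Xi}+O(t^{-1}\ln^2t)\Big).
\]
\item For every large $T$ the RH problem has no solution at some point with
\[
T\le t\le T+\frac\pi{\tau^2},\qquad x=-4\kappa t+\frac{\Im\nu(\kappa)-\frac12}{2\tau}\ln t+O(1).
\]
In particular, \eqref{cp} has no global Schwartz solution.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas \ref{l-delta} and \ref{l-jump} remain valid, since $a_1$ is bounded away from zero in a sector around the tilted ray, near $k_0$, and on $\partial\Omega_2$. The only change is that $B$ has a pole at $k_1$.

Denote the solution obtained from \eqref{mu} by $R^0$, with columns $u,v$. The proof of Lemma \ref{l-solve} shows that $E^0=\Delta R^0B^{-1}$ solves a modified problem: $E^0$ is analytic off $k_1$, and $M^0=E^0Pe^{it\theta\sigma_3}$ is analytic at $k_1$ and satisfies \eqref{rhp}. As in Lemmas \ref{l-basic} and \ref{l-solve}, the solution of this problem is unique, has determinant one, and is continuous in $(x,t)$.

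If $E$ solves the original problem, then $EP e^{it\theta\sigma_3}(M^0)^{-1}=E(E^0)^{-1}$ has at most a simple pole at $k_1$. By the Liouville argument of Lemma \ref{l-basic}, the matrix \eqref{R} has the form
\[
R=\Big(I+\frac A{k-k_1}\Big)R^0
\]
with a constant matrix $A$. Conversely, such an $R$ gives an entire $E$ exactly when $R^{(2)}$ is analytic at $k_1$ and
\[
\operatorname{Res}_{k_1}R^{(1)}=\eta R^{(2)}(k_1),\qquad \eta=c_1d^2\delta^{-2}(k_1)e^{2it\theta(k_1)}.
\]
With all functions evaluated at $k_1$, these conditions are $Av=0$ and $Au=\eta(v+Av')$. Since $\det(u,v)=1$, they are equivalent to
\[
Av=0,\qquad(1+\tilde\Xi)Au=\eta v,\qquad\text{where }\ \tilde\Xi=-\eta\det(v',v).
\]
Thus the RH problem is solvable if and only if $\tilde\Xi\ne-1$, and then $A_{12}=-\eta v_1^2/(1+\tilde\Xi)$. Moreover,
\[
\tilde\Xi=-c_1e^{2it\theta(k_1)}\det\big(\partial_kM^{0(2)},M^{0(2)}\big)\big|_{k=k_1},
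\]
so $\tilde\Xi$ is continuous in $(x,t)$.

Near $k_1$, the matrix $R^0-I$ equals the sum of the principal parts of $\mu_lW_0$, up to $O(\rho^{n-1})$. The parity and degree count after \eqref{rec-mu} gives
\[
v_1=\frac{i\beta\varepsilon}w+O(\varepsilon^3\ln^2t),\qquad v_2=1+O(\varepsilon^2\ln t).
\]
These relations may be differentiated in $k$. Writing $O_*$ for $O(t^{-1}\ln^2t)$, we obtain
\[
\tilde\Xi=\frac{i\eta\beta\varepsilon}{(k_1+\xi)^2}(1+O_*)=\Xi\,(1+O_*),\qquad
A_{12}=-i\beta\varepsilon\,\frac{\tilde\Xi}{1+\tilde\Xi}\,(1+O_*).
\]
Since $q=2id^2((R^0_1)_{12}+A_{12})$ and $(R^0_1)_{12}=i\beta\varepsilon(1+O_*)$, part (a) follows.

For (b), use the coordinates $t$ and $y=2\tau(x+4\kappa t)+(\frac12-\Im\nu(\kappa))\ln t$. For bounded $y$ we have $\xi+\kappa=O(t^{-1}\ln t)$. Also $2t\theta(k_1)+4t\xi^2=4t(k_1+\xi)^2$. Hence a continuous branch of the logarithm satisfies
\[
\ln\tilde\Xi=c_0-y-i\big(4\tau^2t+\Re\nu(\kappa)\ln t\big)+o(1),\qquad t\to\infty,
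\]
with a constant $c_0$. Consider the rectangle $|y-\Re c_0|\le1$, $T\le t\le T+\pi/\tau^2$. The real part of $\ln\tilde\Xi$ has opposite signs on the two sides $y=const$. The imaginary part is constant up to $o(1)$ on each side $t=const$, and the two values differ by $4\pi+o(1)$. Choose an odd multiple of $\pi$ within $\pi$ of their mean. By the Poincar\'e--Miranda theorem, $\ln\tilde\Xi$ equals $i$ times this number somewhere in the rectangle, and there $\tilde\Xi=-1$. The last assertion follows from Lemma \ref{l-basic}(c).
\end{proof}

\section{Initial values supported on a half-line}

We now show that the new cases of Section 3 do occur. Let $q_0$ vanish for $x<0$, and put $Q(k)=\int_0^\infty q_0(x)e^{2ikx}dx$. The matrix $U$ is triangular on each half-line, so the Volterra equations give
\[
G=\begin{pmatrix}1&-Q(k)\\0&1\end{pmatrix},\qquad F=\begin{pmatrix}1&0\\-\sigma\overline{Q(-\bar k)}&1\end{pmatrix}.
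\]
In particular $b\not\equiv0$ unless $q_0=0$. By Remark \ref{r-size}, for the single box data of \cite[Section 4]{RS}, with any height and length, \eqref{main} holds on all but finitely many rays.

For real $q_0$ we have
\begin{equation}\label{half}
a_1=1-\sigma Q^2,\qquad a_2=1,\qquad b=-\sigma Q.
\end{equation}

\begin{prop}\label{p-growth}
Let $\sigma=\pm1$ and $\alpha>0$. There is a Schwartz initial value for which \eqref{cp} has a solution $q\in C^\infty([0,\infty);\mathcal S(\R))$ such that, for some $c>1$ and all large $t$,
\[
c^{-1}\,t^{\alpha-\frac12}\le\sup_{x\in\R}|q(x,t)|\le c\,t^{\alpha-\frac12}.
\]
\end{prop}

\begin{proof}
We first construct data with $\cR=\R$ and $\max\Im\nu=\alpha$. Let $\mathcal O$ be the open $\frac12$-neighborhood of the sector $|\arg u|\le\frac\pi6$. It is convex and contains $0$. It contains no point with $u^2\in2\pi i\Z\setminus\{0\}$, since such points are at distance at least $\sqrt{2\pi}\sin\frac\pi{12}>\frac12$ from the sector. Therefore
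\[
h(u)=u\left(\frac{1-e^{-\sigma u^2}}{\sigma u^2}\right)^{1/2},
\]
with the branch fixed by $h'(0)=1$, is analytic in $\mathcal O$ and real for real $u$. It satisfies $1-\sigma h(u)^2=e^{-\sigma u^2}$.

For $\lambda>0$ the function
\[
\lambda(1-2ik)^{-1/3}=\frac\lambda{\Gamma(1/3)}\int_0^\infty x^{-2/3}e^{-x}e^{2ikx}dx
\]
maps $\overline{\C^+}$ into the sector. Replace its kernel by a real function in $C_c^\infty(0,\infty)$ at $L^1$ distance less than $\frac12$, and call the result $u(k)$. Then $u$ maps $\overline{\C^+}$ into a compact subset of $\mathcal O$, and $|\Im u^2(1)|\to\infty$ as $\lambda\to\infty$. Taking $\lambda$ large and multiplying $u$ by a constant in $(0,1]$, we arrange that $\max_\R|\Im u^2|=2\pi\alpha$.

The function $Q=h(u)$ is Schwartz on $\R$, belongs to $H^2(\C^+)$, and satisfies $Q(-k)=\overline{Q(k)}$ on $\R$. By the Paley--Wiener theorem, it corresponds to a real Schwartz function $q_0$ supported in $[0,\infty)$. By \eqref{half}, $a_1=e^{-\sigma u^2}$ has no zeros, and $\nu=-\sigma u^2/2\pi$ avoids $i\Z\setminus\{0\}$. So $\cR=\R$. As $\Im\nu$ is odd, its maximum is $\alpha$.

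Theorem \ref{th1} with $K=\R$ gives a smooth solution $q$ on $\R\times[T,\infty)$ and the upper bound. At a point where $\Im\nu=\alpha$ we have $\beta\gamma=\nu\ne0$, so $p\ne0$. This gives the lower bound.

It remains to check the decay in $x$. We use the following classical fact about the problem on the real line (\cite[Ch.~1]{AS}, \cite[Part I, Ch.~II]{FT}). For Schwartz $r_1,r_2$, bounded $t$ and large positive $x$, it is solvable, and both reconstructed potentials decay rapidly with all $x$-derivatives as $x\to+\infty$, uniformly in $t$. No symmetry or smallness is needed for this: the problem is equivalent to the Marchenko equations on $(x,\infty)$, whose kernels are the Fourier transforms of $r_1e^{4ik^2t}$ and $r_2e^{-4ik^2t}$, and for large $x$ these are solved by iteration.

By Remark \ref{r-same} the two potentials are $q$ and $q^\sharp$. By Lemma \ref{l-basic}(b), $q$ decays rapidly as $x\to-\infty$ as well. The time derivatives are controlled by \eqref{nnls}. Thus $q(x,t+T)$ is the required solution.
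\end{proof}

For $\alpha=\frac12$ the amplitude of this solution neither decays nor grows, and for $\alpha>\frac12$ it tends to infinity, although there is no discrete spectrum. Our last example has an eigenvalue.

\begin{prop}
Let $\sigma=1$, and let $q_0\ge0$ be a Schwartz function supported in $[0,\infty)$ with $\int q_0\,dx>1$. Then \eqref{cp} has no global Schwartz solution.
\end{prop}

\begin{proof}
For $y\ge0$ the function $Q(iy)=\int_0^\infty q_0e^{-2yx}dx$ has a negative derivative and decreases from $Q(0)>1$ to $0$. By \eqref{half}, $a_1$ has exactly one zero on $i[0,\infty)$, and it is simple and nonreal. Also $a_2=1$ and $b(0)=-Q(0)\ne0$. Hence (E) holds with $\kappa=0$, and Theorem \ref{th2}(b) applies.
\end{proof}

\section*{Appendix A}

We write the model of \cite{I} and \cite[Appendix A]{RS} in a form that is entire in $(\beta,\gamma)$. Let $\nu=\beta\gamma$ and consider
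\begin{equation}\label{ode}
\frac{dY}{dz}+\begin{pmatrix}iz/2&\beta\\ \gamma&-iz/2\end{pmatrix}Y=0.\tag{A.1}
\end{equation}
The parabolic cylinder function $D_a(\zeta)$ is entire in $(a,\zeta)$ and satisfies \cite[Ch.~16]{WW}
\begin{gather*}
D_a'+\tfrac\zeta2D_a=aD_{a-1},\qquad D_a'-\tfrac\zeta2D_a=-D_{a+1},\\
D_a(\zeta)=e^{\mp\pi ia}D_a(-\zeta)+\frac{\sqrt{2\pi}}{\Gamma(-a)}e^{\mp\frac{\pi i(a+1)}2}D_{-a-1}(\pm i\zeta),\\
D_a(\zeta)\sim\zeta^ae^{-\zeta^2/4}\sum_{j\ge0}\frac{a(a-1)\cdots(a-2j+1)}{j!\,(-2\zeta^2)^j}.
\end{gather*}
The expansion is uniform in closed subsectors of $|\arg\zeta|<\frac{3\pi}4$ and for bounded $a$. By the first line, the vectors
\[
u_\phi=e^{\nu\phi}\begin{pmatrix}D_{i\nu}(e^{i\phi}z)\\-i\gamma e^{i\phi}D_{i\nu-1}(e^{i\phi}z)\end{pmatrix},\qquad
v_\phi=e^{-\nu\phi}\begin{pmatrix}i\beta e^{i\phi}D_{-i\nu-1}(e^{i\phi}z)\\D_{-i\nu}(e^{i\phi}z)\end{pmatrix}
\]
solve \eqref{ode} for $\phi\in\frac\pi4+\pi\Z$ and $\phi\in-\frac\pi4+\pi\Z$, respectively. The second line gives, with $s_1,s_2$ from \eqref{stokes},
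\[
u_{-3\pi/4}=u_{\pi/4}+s_1v_{-\pi/4},\qquad v_{3\pi/4}=v_{-\pi/4}-s_2u_{\pi/4}.
\]
Clearly $u_{5\pi/4}=e^{2\pi\nu}u_{-3\pi/4}$ and $v_{-5\pi/4}=e^{2\pi\nu}v_{3\pi/4}$.

Set $Y=(u_{\pi/4},v_{-\pi/4})$. Using \eqref{T} and $1+s_1s_2=e^{-2\pi\nu}$, we obtain the following table. Its last column is the range in which the expansion of $D_a$ applies to both vectors.
\[
\begin{array}{c|c|c}
j&YT_j&\arg z\\ \hline
\pm1&(u_{\pi/4},\,v_{-\pi/4})&(-\pi/2,\ \pi/2)\\
2&(u_{-3\pi/4},\,v_{-\pi/4})&(0,\ \pi)\\
3&(u_{-3\pi/4},\,v_{-5\pi/4})&(\pi/2,\ 3\pi/2)\\
-2&(u_{\pi/4},\,v_{3\pi/4})&(-\pi,\ 0)\\
-3&(u_{5\pi/4},\,v_{3\pi/4})&(-3\pi/2,\ -\pi/2)
\end{array}
\]
Each range contains the closed $j$th sector. Substituting the expansion into \eqref{model} gives \eqref{mexp}, the parity of the $m_j$, and \eqref{m123}. The determinant of $Y$ is constant by \eqref{ode}, and it equals one by \eqref{mexp}. Finally, $T_{-3}=T_3e^{2\pi\nu\sigma_3}$, which cancels the jump of $z^{-i\nu\sigma_3}$ on the negative axis.

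\end{document}
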